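\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\intt}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\VP}{\mathcal P}
\newcommand{\I}{\mathcal I}

\title[The Mahler Inequality with Rotational Symmetry]{The Mahler Inequality with Rotational Symmetry\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
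We determine, in every dimension, the least volume product of a convex body invariant under a rotation of order $\ell\ge3$ about a subspace of codimension two. It is $\frac4{27}\ell^2\sin^2(\pi/\ell)$ times Mahler's constant, and only iterated pyramids over a regular $\ell$-gon attain it. The result extends to the rotation groups of all regular polytopes, and to their products when the fixed subspace is large enough. The method also gives a sharp improvement of the symmetric Mahler inequality under rotational symmetry.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$ with the origin $o$ as an interior point, write
\[
K^\circ=\{y\in\R^n: x\cdot y\le1\text{ for all }x\in K\}
\]
for its {\it polar body}. The {\it volume product} of an arbitrary convex body is the affine invariant
\[
\VP(K)=\min_{z\in\intt K}|K|\,|(K-z)^\circ|.
\]
Ellipsoids maximize it, by the Blaschke--Santal\'o inequality. Mahler conjectured that the simplex $\Delta_n$ minimizes it, and that the cube minimizes it among origin-symmetric bodies.

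\vskip 3pt
\noindent{\bf Mahler inequalities.} {\it Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:mahler}
\VP(K)\ge\VP(\Delta_n)=\frac{(n+1)^{n+1}}{(n!)^2},
\end{equation}
with equality only for simplices. If $K=-K$, then}
\begin{equation}\label{eq:mahler-s}
\VP(K)\ge\frac{4^n}{n!}.
\end{equation}

The planar inequalities are due to Mahler \cite{Mahler}, and the planar equality case of \eqref{eq:mahler} to Meyer \cite{Meyer}. In $\R^3$, Iriyeh--Shibata \cite{IS1} proved \eqref{eq:mahler-s}, and Chen--Li--Xi--Xu \cite{CLXX} proved \eqref{eq:mahler} with its equality case by means of shadow flows. Two OpenAI preprints \cite{OA1,OA2} of September 2026 prove both statements in all dimensions.

These two inequalities are the cases $G=\{I\}$ and $G=\{\pm I\}$ of a problem posed by Iriyeh--Shibata \cite{IS2}: given a finite group $G\subset O(n)$, find the minimum of $\VP$ over $G$-invariant convex bodies, and all minimizers. Barthe--Fradelizi \cite{BF} treated the full symmetry groups of regular polytopes and their products. B\"or\"oczky--Makai--Meyer--Reisner \cite{BMMR} treated the cyclic groups in the plane. Iriyeh--Shibata treated many subgroups of $O(3)$ \cite{IS2,IS4}, and the rotation groups of the simplex and the cube \cite{IS3}.

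In all these refinements the group fixes only the origin. If it fixes a subspace, then the symmetry puts no restriction on the section of $K$ by that subspace, and does not locate the best center of polarity. Meyer--Reisner \cite{MR} found the sharp bound for bodies with homothetic parallel sections along an axis, such as bodies of revolution. The cyclic rotation groups are listed as open in \cite{IS4} even for $n=3$. We settle the case of one rotation in every dimension.

\vskip 5pt
\noindent{\bf Main Result.} {\it Let $n\ge2$ and $\ell\ge3$. Let $K\subset\R^n$ be a convex body with $o\in\intt K$, invariant under the rotation through $2\pi/\ell$ about a linear subspace of codimension two. Then
\[
|K|\,|K^\circ|\ge\frac{4}{27}\,\ell^2\sin^2\frac\pi\ell\cdot\frac{(n+1)^{n+1}}{(n!)^2}.
\]
Equality holds exactly when $K$ is the convex hull of a regular $\ell$-gon and $n-2$ points of that subspace, and the centroid of $K$ is $o$.}
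\vskip 5pt

The factor gained over \eqref{eq:mahler} does not depend on $n$. It is $1$ for $\ell=3$, $32/27$ for $\ell=4$ and $4/3$ for $\ell=6$, and it increases to $4\pi^2/27$.

We prove a more general statement. Fix $r\ge1$ and an orthogonal decomposition
\[
\R^n=E_1\oplus\cdots\oplus E_r\oplus F,\qquad \dim E_j=d_j\ge2,\quad \dim F=k\ge0.
\]
Let $P_j\subset E_j$ be a $d_j$-dimensional regular polytope centered at $o$. Let $G_j$ be its group of orientation-preserving symmetries, acting trivially on $E_j^\perp$. If $k\ge r-1$, a {\it join} of convex bodies $Q_j\subset E_j$ containing $o$ is a body
\begin{equation}\label{eq:join}
\conv\bigl((Q_1+p_1)\cup\cdots\cup(Q_r+p_r)\cup\{p_{r+1},\ldots,p_{k+1}\}\bigr),
\end{equation}
where $p_1,\ldots,p_{k+1}\in F$ are affinely independent.

\begin{theorem}\label{thm:main}
Every convex body $K\subset\R^n$ invariant under $G_1\times\cdots\times G_r$ satisfies
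\begin{equation}\label{eq:main}
\frac{\VP(K)}{\VP(\Delta_n)}\ge\prod_{j=1}^r\frac{\VP(P_j)}{\VP(\Delta_{d_j})}.
\end{equation}
Equality holds if and only if $k\ge r-1$ and $K$ is a join of $G_j$-invariant polytopes $Q_j$, each similar to $P_j$ or $P_j^\circ$.
\end{theorem}

For example, the rotations of a three-dimensional cube improve \eqref{eq:mahler} by the sharp factor $3/2$ for every $n\ge3$.

Inequality \eqref{eq:mahler} is an input to the proof and is not reproved. For $r=1$ we use it only in dimension $k+1$. Thus the cases $r=1$, $k\le2$, which include the Main Result in $\R^4$, need only \cite{Mahler,Meyer,CLXX}. The remaining cases use \cite{OA1}.

Here is the idea. Slice $K$ parallel to $E_1$, and put $d=d_1$. As in \cite{BF,BMMR}, the volume of each slice is at least a constant times a product $f_1\cdots f_d$ of values of its radial or support function. The shape of the slice may change from point to point, so the functions $f_i$ need not be proportional. Integration gives $\int f_1\cdots f_d$, whereas polarity gives information about $\prod_i\|f_i\|_d$, which is larger by H\"older's inequality. We show that $|K|$ is bounded below by the larger quantity as well, with the same constant. This uses Ball's convexity theorem \cite{Ball}. For polygons, whose slices can also turn, we first apply a Steiner symmetrization to a fundamental wedge.

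Section \ref{sec:tools} collects the tools. Section \ref{sec:profile} proves a sharp inequality for concave functions, a several-variable version of the one in \cite{MR}. Section \ref{sec:reduction} reduces invariant bodies to such functions. Section \ref{sec:proof} proves Theorem \ref{thm:main} and the Main Result, and Section \ref{sec:sym} treats the symmetric form.

\section{Basic notation and tools}\label{sec:tools}

We refer to Schneider \cite{Schneider} for convex bodies and to Coxeter \cite{Coxeter} for regular polytopes. Volume in the relevant dimension is $|\cdot|$, and $\pos$ denotes the positive hull. On $\R^0$ we use counting measure. The minimum defining $\VP(K)$ is attained at a unique point, the {\it Santal\'o point}, which is therefore fixed by every symmetry of $K$. A regular $\ell$-gon has volume product $\ell^2\sin^2(\pi/\ell)$.

\begin{theorem}[Ball \cite{Ball}; see {\cite[Theorem 2.5.5]{BGVV}}]\label{thm:ball}
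Let $\varphi:\R^d\to[0,\infty)$ be log-concave, bounded and compactly supported, with $\varphi(o)>0$. For every $p>0$, the star-shaped set with radial function
\[
u\longmapsto\Bigl(p\int_0^\infty a^{p-1}\varphi(au)\,da\Bigr)^{1/p}
\]
is convex.
\end{theorem}

\begin{theorem}[Borell \cite{Borell}]\label{thm:borell}
Let $f\ge0$ be a nonzero concave function on a convex body $\Omega\subset\R^m$. Then
\[
q\longmapsto\frac{\Gamma(m+q+1)}{\Gamma(q+1)}\int_\Omega f^q
\]
is log-concave on $(0,\infty)$.
\end{theorem}

The next result is needed only for the equality case.

\begin{theorem}\label{thm:known}
Let $P\subset\R^d$ be a regular polytope centered at $o$, and let $Q\subset\R^d$ be a convex body with $\VP(Q)=\VP(P)$.
\begin{itemize}
\item[(1)] {\rm\cite{BF}} If $Q$ has all the symmetries of $P$, then $Q$ is a dilate of $P$ or $P^\circ$.
\item[(2)] {\rm\cite{BMMR}} If $d=2$ and $Q$ has the rotational symmetries of $P$, then $Q$ is similar to $P$.
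\end{itemize}
\end{theorem}

\begin{definition}[Profile]
Let $\Omega\subset\R^m$ be a convex body with $o\in\intt\Omega$. A \emph{profile} is a nonzero, concave, upper semicontinuous function $f:\Omega\to[0,\infty)$. Its \emph{polar profile} is
\[
f^*(t)=\inf_{\{s:\,f(s)>0\}}\frac{1-s\cdot t}{f(s)},\qquad t\in\Omega^\circ.
\]
We write
\[
\|f\|_p=\Bigl(\int_\Omega f^p\Bigr)^{1/p},\qquad
\I_p(f)=\int_\Omega f^p\int_{\Omega^\circ}(f^*)^p.
\]
\end{definition}

Note that $\I_p(cf)=\I_p(f)$ for $c>0$. Given a convex body $Q\subset\R^d$ with $o\in\intt Q$, define the convex body
\[
M(f,Q)=\{(z,s)\in\R^d\times\Omega: z\in f(s)Q\}.
\]
Let $h_Q$ be the support function of $Q$. A point $(w,t)$ lies in $M(f,Q)^\circ$ exactly when $f(s)h_Q(w)+s\cdot t\le1$ for all $s\in\Omega$. Hence $M(f,Q)^\circ=M(f^*,Q^\circ)$. It follows that $f^{**}=f$ and
\begin{equation}\label{eq:factor}
|M(f,Q)|\,|M(f,Q)^\circ|=|Q|\,|Q^\circ|\,\I_d(f).
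\end{equation}

\begin{lemma}\label{lem:simplex}
Let $T\subset\R^d$, $d\ge1$, be a regular simplex centered at $o$. If $M(f,T)$ is a simplex, then $\Omega$ is a simplex and $f$ is a multiple of one of its barycentric coordinates.
\end{lemma}

\begin{proof}
If $(z,s)$ is a vertex of $M(f,T)$ with $f(s)>0$, then $z$ is a vertex of $f(s)T$. By symmetry, all vertices of $f(s)T\times\{s\}$ are then vertices of $M(f,T)$. At least one such $s$ exists, since the body is full-dimensional. There cannot be two, since a simplex has no parallel edges. So $M(f,T)$ is the convex hull of one copy $f(s)T\times\{s\}$ and $m$ points of $\{o\}\times\R^m$, which is the assertion.
\end{proof}

\section{A Mahler inequality for profiles}\label{sec:profile}

For integer $p$, the following inequality is \eqref{eq:mahler} for the body $M(f,\Delta_p)\subset\R^{m+p}$. We derive it for all real $p\ge1$ from dimension $m+1$ alone. The one-variable inequality goes back to Meyer--Reisner \cite{MR}.

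\begin{theorem}\label{thm:profile}
Let $f$ be a profile on $\Omega\subset\R^m$ and let $p\ge1$. Then
\begin{equation}\label{eq:profile}
\I_p(f)\ge\frac{(m+p+1)^{m+p+1}}{(p+1)^{p+1}}\cdot\frac{\Gamma(p+1)^2}{\Gamma(m+p+1)^2}.
\end{equation}
If equality holds, then $\Omega$ is a simplex and $f$ is a multiple of a barycentric coordinate.
\end{theorem}

When $p=d$ is an integer, the right-hand side is $\VP(\Delta_{m+d})/\VP(\Delta_d)$. The proof uses the standard formulation of \eqref{eq:mahler} for cones; see, for example, Klartag \cite{Klartag}.

\begin{lemma}\label{lem:laplace}
Let $C\subset\R^N$ be a closed convex cone with nonempty interior that contains no line, and let $C^*=\{y:x\cdot y\ge0\text{ for all }x\in C\}$. For all $U,V\in\R^N$,
\[
\int_Ce^{-V\cdot x}dx\int_{C^*}e^{-U\cdot y}dy\ge e^{N-U\cdot V}.
\]
If equality holds, then $C$ is a simplicial cone.
\end{lemma}

\begin{proof}
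The left side is infinite unless $U\in\intt C$ and $V\in\intt C^*$. In that case $\tau=U\cdot V>0$. After a linear change of $x$ and the dual change of $y$, we may assume $U=e_N$ and $V=\tau e_N$. Then $C$ is the cone over $L\times\{1\}$ for a convex body $L\subset\R^{N-1}$, and $C^*$ is the cone over $(-L^\circ)\times\{1\}$. By \eqref{eq:mahler} and the bound $y\le e^{y-1}$, the left side is
\[
((N-1)!)^2\,|L|\,|L^\circ|\,\tau^{-N}\ge(N/\tau)^N\ge e^{N-\tau}.
\]
Equality forces $L$ to be a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Put $\sigma=m+p+1$ and
\[
A(q)=\frac{\Gamma(m+q+1)}{\Gamma(q+1)}\int_\Omega f^q,\qquad
B(q)=\frac{\Gamma(m+q+1)}{\Gamma(q+1)\,\sigma^{m+q+1}}\int_{\Omega^\circ}(f^*)^q.
\]
Then \eqref{eq:profile} says that $A(p)B(p)\ge(p+1)^{-(p+1)}$. By Theorem \ref{thm:borell}, $\log A$ and $\log B$ are concave. Their supporting lines at $p$ give $\alpha,\beta>0$ such that
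\begin{equation}\label{eq:tangent}
A(q)\le A(p)\alpha^{q-p},\qquad B(q)\le B(p)\beta^{q-p}\qquad(q>0).
\end{equation}

Let $C\subset\R\times\R^m\times\R$ be the cone over $M(f,[-1,1])\times\{1\}$. Take $V=(\xi,o,1)$ and $U=(-\eta,o,\sigma)$, so that $U\cdot V=\sigma-\xi\eta$. Expanding the exponential in the first variable gives
\[
\int_Ce^{-V\cdot x}dx
=\int_0^\infty a^me^{-a}\int_\Omega\int_{-af(s)}^{af(s)}e^{-\xi z}\,dz\,ds\,da
=2\sum_{j\ge0}\xi^{2j}A(2j+1).
\]
In the same way, $\int_{C^*}e^{-U\cdot y}dy=2\sum_{j\ge0}\eta^{2j}B(2j+1)$.

For $0\le b<1$ choose $\xi=\sqrt b/\alpha$ and $\eta=\sqrt b/\beta$, and set $\kappa=\alpha\beta$. We bound both series by \eqref{eq:tangent} and apply Lemma \ref{lem:laplace} with $N=m+2$. This yields
\[
\frac{4A(p)B(p)\,\kappa^{1-p}}{(1-b)^2}\ge e^{1-p+b/\kappa}.
\]
Now let $\kappa_0=\min\{\kappa,1/2\}$ and $b=1-2\kappa_0$. In both cases $b/\kappa=1/\kappa_0-2$. Since $p\ge1$, we also have $\kappa^{p-1}\ge\kappa_0^{p-1}$. Therefore
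\[
A(p)B(p)\ge\kappa_0^{p+1}e^{1/\kappa_0-(p+1)}\ge(p+1)^{-(p+1)},
\]
where the last step is $e^{y-1}\ge y$ at $y=1/((p+1)\kappa_0)$.

Equality in \eqref{eq:profile} forces equality in Lemma \ref{lem:laplace}. Then $M(f,[-1,1])$ is a simplex, and Lemma \ref{lem:simplex} applies.
\end{proof}

\section{Reduction of invariant bodies to profiles}\label{sec:reduction}

Let $L\subset\R^d\times\R^m$ be a convex body, and let $\Omega$ be its projection to $\R^m$. Suppose that every slice $L_s=\{z:(z,s)\in L\}$, $s\in\Omega$, contains $o$. For a unit vector $u\in\R^d$, define functions on $\Omega$ by
\[
\rho_u^L(s)=\max\{a\ge0:au\in L_s\},\qquad h_u^L(s)=\max_{z\in L_s}z\cdot u.
\]
Both are nonnegative, concave and upper semicontinuous. The first estimate needs no symmetry.

\begin{lemma}\label{lem:cone}
If $u_1,\ldots,u_d$ are linearly independent unit vectors and $C=\pos\{u_1,\ldots,u_d\}$, then
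\[
|L\cap(C\times\R^m)|\ge\frac{|\det(u_1,\ldots,u_d)|}{d!}\prod_{i=1}^d\|\rho_{u_i}^L\|_d.
\]
\end{lemma}

\begin{proof}
The function $\varphi(z)=|\{s:(z,s)\in L\}|$ is log-concave by the Brunn--Minkowski inequality, and $\varphi(o)=|\Omega|>0$. Since $\varphi(au)=|\{\rho_u^L\ge a\}|$, we have
\[
d\int_0^\infty a^{d-1}\varphi(au)\,da=\|\rho_u^L\|_d^d.
\]
By Theorem \ref{thm:ball}, the set $D\subset\R^d$ with radial function $u\mapsto\|\rho_u^L\|_d$ is convex. Polar coordinates give
\[
|L\cap(C\times\R^m)|=\int_C\varphi=|D\cap C|.
\]
Finally, $D\cap C$ contains the simplex with vertices $o$ and $\|\rho_{u_i}^L\|_d\,u_i$, $1\le i\le d$.
\end{proof}

For the rest of this section, $P\subset\R^d$ is a regular polytope centered at $o$, with $d\ge2$, and $G$ is its rotation group acting on the first factor. We fix a $G$-invariant convex body $K\subset\R^d\times\R^m$ with $o\in\intt K$.

The group $G$ fixes no nonzero vector of $\R^d$. Averaging over $G$ therefore shows that every nonempty slice of $K$ or $K^\circ$ contains $o$. So the projection $\Omega$ of $K$ equals its section by $\R^m$, and the projection of $K^\circ$ is $\Omega^\circ$. The functions $\rho_u^K$ and $h_u^K$ are profiles on $\Omega$.

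For $a\ge0$, the point $(au,t)$ lies in $K^\circ$ exactly when $ah_u^K(s)+s\cdot t\le1$ for all $s\in\Omega$. This proves the first of the identities
\begin{equation}\label{eq:dual}
\rho_u^{K^\circ}=(h_u^K)^*,\qquad h_u^{K^\circ}=(\rho_u^K)^*.
\end{equation}
The second follows on exchanging $K$ and $K^\circ$.

Thus polarity pairs radial functions with support functions, while Lemma \ref{lem:cone} involves radial functions only. For polygons, Steiner symmetrization supplies the missing support function.

\begin{lemma}\label{lem:polygon}
Let $P$ be a regular $\ell$-gon, and let $u,v\in\R^2$ be unit vectors at angle $\pi/\ell$. Then
\[
|K|\ge\ell\sin\frac\pi\ell\;\|h_u^K\|_2\,\|\rho_v^K\|_2.
\]
\end{lemma}

\begin{proof}
Let $v'$ be the reflection of $v$ in the line $\R u$, and put $C=\pos\{v,v'\}$. This sector has angle $2\pi/\ell<\pi$, so $L=K\cap(C\times\R^m)$ is a convex body of volume $|K|/\ell$. Let $L'$ be the Steiner symmetral of $L$ about the hyperplane $\R u\times\R^m$. It is a convex body of the same volume, and each slice $L'_s$ is the Steiner symmetral of $L_s$ about $\R u$.

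Fix $s\in\Omega$ and put $a=\rho_v^K(s)$. An element of $G$ takes $v$ to $v'$, so $L_s$ contains $\conv\{o,av,av'\}$. This triangle is symmetric about $\R u$, and hence lies in $L'_s$ too.

Next, let $z$ maximize $z\cdot u$ on $K_s$. Some point of the orbit $Gz$ lies in $C$, and it makes the smallest angle with $u$ among the points of the orbit. So we may assume $z\in C$, that is, $z\in L_s$. Its projection $h_u^K(s)u$ onto $\R u$ then lies in $L'_s$. We have shown that
\[
\rho_v^{L'}\ge\rho_v^K,\qquad \rho_{v'}^{L'}\ge\rho_v^K,\qquad \rho_u^{L'}\ge h_u^K.
\]
Apply Lemma \ref{lem:cone} to $L'$ on the two non-overlapping sectors $\pos\{u,v\}$ and $\pos\{u,v'\}$. Each contributes at least $\frac12\sin(\pi/\ell)\|h_u^K\|_2\|\rho_v^K\|_2$ to $|L'|=|K|/\ell$.
\end{proof}

For $d\ge3$, the rotations force the radial and support functions to agree in enough directions. Let $W$ be the full symmetry group of $P$. Let $c_1,\ldots,c_d$ be the centers of the faces of dimensions $0,\ldots,d-1$ in a complete flag, and put $u_i=c_i/|c_i|$. We use the following standard facts.
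\begin{itemize}
\item The simplices $\conv\{o,wc_1,\ldots,wc_d\}$, $w\in W$, triangulate $P$.
\item The reflection $\sigma_j$ in the hyperplane $\lin\{u_i:i\ne j\}$ belongs to $W$.
\item We have $c_i\cdot c_j=|c_j|^2>0$ for $i\le j$.
\item The polytope $P^\circ$ is regular, and the dual flag has centers $c_i/|c_i|^2$.
\end{itemize}

\begin{lemma}\label{lem:polytope}
Let $d\ge3$. Then $\rho_{u_i}^K=h_{u_i}^K$ for every $i$, and
\[
|K|\ge\sqrt{\VP(P)}\,\prod_{i=1}^d\|\rho_{u_i}^K\|_d.
\]
\end{lemma}

\begin{proof}
Fix $i$. For distinct $j,j'\ne i$, the rotation $\sigma_j\sigma_{j'}\in G$ has fixed space $\lin\{u_a:a\ne j,j'\}$. Since $d\ge3$, the intersection of these spaces is $\R u_i$. Hence averaging over the stabilizer of $u_i$ in $G$ is the orthogonal projection onto $\R u_i$. This projection maps each slice $K_s$ into itself, so $\rho_{u_i}^K=h_{u_i}^K$.

As $u_i$ is fixed by a reflection in $W$, we have $Wu_i=Gu_i$. Thus $\rho_{wu_i}^K=\rho_{u_i}^K$ for all $w\in W$. Summing Lemma \ref{lem:cone} over the cones $\pos\{wu_1,\ldots,wu_d\}$ gives
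\[
|K|\ge c\prod_i\|\rho_{u_i}^K\|_d,\qquad c=\frac{\#W\,|\det(u_1,\ldots,u_d)|}{d!}.
\]
The triangulations give $|P|=c\prod_i|c_i|$ and $|P^\circ|=c\prod_i|c_i|^{-1}$. So $c^2=\VP(P)$.
\end{proof}

We now define the {\it principal profiles} $f_1,\ldots,f_d$ of $K$. If $d=2$, fix $u,v$ as in Lemma \ref{lem:polygon} and put $f_1=h_u^K$, $f_2=\rho_v^K$. If $d\ge3$, put $f_i=\rho_{u_i}^K=h_{u_i}^K$.

\begin{proposition}\label{prop:reduction}
The principal profiles satisfy
\begin{equation}\label{eq:reduction}
|K|\,|K^\circ|\ge\VP(P)\prod_{i=1}^d\I_d(f_i)^{1/d}.
\end{equation}
They all have the same zero set. If $A\in O(m)$ and $K$ is invariant under $(z,s)\mapsto(z,As)$, then $f_i\circ A=f_i$ for all $i$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:polygon} or \ref{lem:polytope} to both $K$ and $K^\circ$. When $d=2$, exchange the roles of $u$ and $v$ for $K^\circ$. By \eqref{eq:dual}, we get
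\begin{equation}\label{eq:two}
|K|\ge\sqrt{\VP(P)}\prod_i\|f_i\|_d,\qquad
|K^\circ|\ge\sqrt{\VP(P)}\prod_i\|f_i^*\|_d.
\end{equation}
The product of these is \eqref{eq:reduction}.

If $d=2$, a slice other than $\{o\}$ contains a regular $\ell$-gon centered at $o$. So both profiles vanish exactly where $K_s=\{o\}$. If $d\ge3$, then
\[
f_j=h_{u_j}^K\ge(u_i\cdot u_j)\rho_{u_i}^K=(u_i\cdot u_j)f_i,
\]
with $u_i\cdot u_j>0$, so again the zero sets agree. The last assertion follows from $K_{As}=K_s$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that equality holds in \eqref{eq:reduction}, and that all the $f_i$ are multiples of one affine profile $\lambda$. Then $K=M(\lambda,Q)$, where $Q$ is $G$-invariant and similar to $P$ or $P^\circ$.
\end{lemma}

\begin{proof}
Equality holds in \eqref{eq:two}. Since the $f_i$ are proportional,
\[
\int_\Omega|K_s|\,ds=\sqrt{\VP(P)}\int_\Omega f_1\cdots f_d.
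\]
For $s\in\intt\Omega$, the case $m=0$ of \eqref{eq:two}, applied to $K_s$, gives
\begin{equation}\label{eq:slice}
|K_s|\ge\sqrt{\VP(P)}\,f_1(s)\cdots f_d(s).
\end{equation}
By continuity, equality holds in \eqref{eq:slice} throughout $\intt\Omega$. So $|K_s|^{1/d}$ is a multiple of the affine function $\lambda$ there. By the equality case of the Brunn--Minkowski inequality, these slices are homothetic. Each has centroid $o$, so they are dilates of one another. Taking closures gives $K=M(\lambda,Q)$ with $Q$ invariant under $G$.

Comparing \eqref{eq:factor} with the equality in \eqref{eq:reduction}, we find $\VP(Q)=\VP(P)$. If $d=2$, Theorem \ref{thm:known}(2) finishes the proof. If $d\ge3$, equality in \eqref{eq:slice} says that $K_s$ is the union of the simplices
\[
\conv\{o,f_1(s)wu_1,\ldots,f_d(s)wu_d\},\qquad w\in W.
\]
Hence $Q$ is $W$-invariant, and Theorem \ref{thm:known}(1) applies.
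\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We prove Theorem \ref{thm:main} by induction on $r$, for all $k$ at once.

\subsection{The Inequality Part}

The Santal\'o point of $K$ is fixed by every $G_j$, so it lies in $F$. After a translation along $F$ we may assume that it is $o$. Put $d=d_1$, identify $E_1\oplus E_1^\perp$ with $\R^d\times\R^{n-d}$, and let $f_1,\ldots,f_d$ be the principal profiles of $K$ for $P_1$. They are defined on $\Omega=K\cap E_1^\perp$. We claim that
\begin{equation}\label{eq:claim}
\VP(\Delta_d)\,\I_d(f_i)\ge\VP(\Delta_n)\prod_{j=2}^r\frac{\VP(P_j)}{\VP(\Delta_{d_j})},\qquad 1\le i\le d.
\end{equation}

For $r=1$, this is Theorem \ref{thm:profile} with $m=k$ and $p=d$. For $r\ge2$, let $T\subset E_1$ be a regular simplex centered at $o$. By Proposition \ref{prop:reduction}, the body $M(f_i,T)$ is invariant under $G_2\times\cdots\times G_r$. By \eqref{eq:factor}, the left side of \eqref{eq:claim} is at least $\VP(M(f_i,T))$. So \eqref{eq:claim} follows from the induction hypothesis, applied with $E_1\oplus F$ in place of $F$.

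Substituting \eqref{eq:claim} into \eqref{eq:reduction} gives \eqref{eq:main}.\qed

\subsection{The Equality Part}

For a join \eqref{eq:join}, let $\lambda_1,\ldots,\lambda_{k+1}$ be the barycentric coordinates on $F$ with respect to $p_1,\ldots,p_{k+1}$. We extend them to $\R^n$ through the orthogonal projection onto $F$. The join is then the set
\begin{equation}\label{eq:join2}
\bigl\{(z_1,\ldots,z_r,s): s\in\conv\{p_1,\ldots,p_{k+1}\},\ z_j\in\lambda_j(s)Q_j\text{ for }j\le r\bigr\}.
\end{equation}

First let $K$ be a join as in Theorem \ref{thm:main}, translated along $F$ so that its centroid is $o$. Replace the $Q_j$, one at a time, by regular simplices centered at $o$. By \eqref{eq:join2}, the centroid does not move. By \eqref{eq:factor}, the $j$th replacement multiplies the product of the volumes of the body and its polar by $\VP(\Delta_{d_j})/\VP(P_j)$. The final body has $n+1$ vertices, so it is a simplex with centroid $o$. Consequently
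\[
|K|\,|K^\circ|=\VP(\Delta_n)\prod_{j=1}^r\frac{\VP(P_j)}{\VP(\Delta_{d_j})}.
\]
Together with \eqref{eq:main}, this shows that $K$ gives equality and that its Santal\'o point is its centroid.

Conversely, suppose that equality holds in \eqref{eq:main}, with the Santal\'o point at $o$. Then it holds in \eqref{eq:reduction}, and in \eqref{eq:claim} for every $i$.

\vskip 3pt
\noindent{\it Claim.} For each $f=f_i$, there are affinely independent $p_1,\ldots,p_{k+1}\in F$ and polytopes $Q_2,\ldots,Q_r$ as in Theorem \ref{thm:main} such that $r\le k+1$,
\[
\Omega=\conv\bigl(\{p_1\}\cup(Q_2+p_2)\cup\cdots\cup(Q_r+p_r)\cup\{p_{r+1},\ldots,p_{k+1}\}\bigr),
\]
and $f$ is a multiple of $\lambda_1$.
\vskip 3pt

For $r=1$, this is the equality statement of Theorem \ref{thm:profile}. Let $r\ge2$. By the induction hypothesis, $J=M(f,T)$ is a join of polytopes $Q_2,\ldots,Q_r$ of the required kind, formed with $E_1\oplus F$ in place of $F$. That is,
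\[
J=\conv\bigl(S\cup(Q_2+p_2)\cup\cdots\cup(Q_r+p_r)\bigr),
\]
where $S=J\cap(E_1\oplus F)$ is a simplex and $p_2,\ldots,p_r$ are distinct vertices of $S$.

Since $S=M(f|_{\Omega\cap F},T)$, Lemma \ref{lem:simplex} shows that the vertices of $S$ are those of $cT+p_1$, for some $c>0$ and $p_1\in F$, together with $k$ points of $F$. These $k$ points and $p_1$ are affinely independent.

For $2\le j\le r$, the vertices of $Q_j+p_j$ are the only vertices of $J$ with nonzero $E_j$-component. The symmetries of $T$ preserve both $J$ and this component, so they fix $p_j$. Hence $p_j\in F$, and $p_j$ is one of the $k$ points above. Thus $J$ is a join of $cT,Q_2,\ldots,Q_r$ in the sense of \eqref{eq:join}, and the claim follows from \eqref{eq:join2}.

If $\Omega$ is a point, the $f_i$ are trivially proportional. Otherwise the claim shows that each $f_i$ is affine and vanishes exactly on a facet of $\Omega$. By Proposition \ref{prop:reduction}, this facet is the same for all $i$, so again the $f_i$ are proportional. Lemma \ref{lem:rigid} now gives $K=M(\lambda_1,Q_1)$, with $Q_1$ invariant under $G_1$ and similar to $P_1$ or $P_1^\circ$. By the claim and \eqref{eq:join2}, $K$ is a join of $Q_1,\ldots,Q_r$. This proves Theorem \ref{thm:main}.\qed

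\vskip 5pt
To obtain the {\bf Main Result}, take $r=1$ and let $P_1$ be a regular $\ell$-gon. We have $\VP(\Delta_2)=27/4$. Moreover $|K|\,|K^\circ|\ge\VP(K)$, with equality exactly when $o$ is the Santal\'o point, and for the extremal joins this point is the centroid.

\begin{remark}
For $n\ge3$, this solves the problem of Iriyeh--Shibata for every finite group whose fixed subspace has codimension at most two. Such a group is a subgroup of $O(2)$. If its rotation subgroup has order $\ell\ge3$, the group preserves a regular $\ell$-gon, and the Main Result is sharp for it. Otherwise it lies in a group generated by two perpendicular reflections. That group preserves a simplex in $\R^n$, so \eqref{eq:mahler} is sharp.
\end{remark}

\begin{remark}
For an arbitrary group, the gain over \eqref{eq:mahler} need not survive the addition of fixed directions. A half-turn forces the factor $32/27$ in the plane, but it is a symmetry of a tetrahedron in $\R^3$.
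\end{remark}

\section{The symmetric form}\label{sec:sym}

Proposition \ref{prop:reduction} does not use the Mahler inequalities, and it preserves the symmetries in the remaining variables. It can therefore be combined with \eqref{eq:mahler-s}, as proved in \cite{OA2}. We keep the notation of Theorem \ref{thm:main}. Let $\iota$ be the map equal to $-I$ on $F$ and to $I$ on $F^\perp$.

\begin{theorem}\label{thm:sym}
If a convex body $K\subset\R^n$ is invariant under $G_1\times\cdots\times G_r$ and under $\iota$, then
\[
|K|\,|K^\circ|\ge\frac{4^n}{n!}\prod_{j=1}^r\frac{d_j!\,\VP(P_j)}{4^{d_j}}.
\]
Equality holds for $P_1\times\cdots\times P_r\times[-1,1]^k$. In particular, if $K=-K$ is invariant under a rotation of even order $\ell\ge4$ about a subspace of codimension two, then the sharp bound is
\[
|K|\,|K^\circ|\ge\frac{\ell^2\sin^2(\pi/\ell)}{8}\cdot\frac{4^n}{n!}.
\]
\end{theorem}

\begin{proof}
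The given symmetries fix only the origin, so $o\in\intt K$. Choose a principal profile $f$ of $K$ for $P_1$ with the least value of $\I_{d_1}$, and put $K_1=M(f,[-1,1]^{d_1})$. By \eqref{eq:reduction} and \eqref{eq:factor},
\[
|K|\,|K^\circ|\ge\frac{d_1!\,\VP(P_1)}{4^{d_1}}\,|K_1|\,|K_1^\circ|.
\]
By Proposition \ref{prop:reduction}, $K_1$ is invariant under $G_2,\ldots,G_r$ and $\iota$. It is also invariant under the change of sign on $E_1$.

Repeat this step for $E_2,\ldots,E_r$. Each step preserves the sign symmetries obtained earlier. The final body $K_r$ is invariant under the changes of sign on each $E_j$ and on $F$, so it is origin-symmetric. Applying \eqref{eq:mahler-s} to $K_r$ proves the inequality.

For convex bodies $A\subset\R^a$ and $B\subset\R^b$ with the origin in their interiors, we have $(a+b)!\,|(A\times B)^\circ|=a!\,|A^\circ|\cdot b!\,|B^\circ|$. This gives equality for the stated product. Finally, a rotation of even order has the half-turn as a power, and the composition of this half-turn with $-I$ is $\iota$.
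\end{proof}

\begin{remark}
When $k=0$, the map $\iota$ is the identity. So Theorems \ref{thm:main} and \ref{thm:sym} together give the exact minimum for $G_1\times\cdots\times G_r$ when $k=0$ or $k\ge r-1$, and hence always when $r\le2$. For $1\le k\le r-2$, inequality \eqref{eq:main} is strict and we do not determine the minimum. We also do not classify the equality cases of Theorem \ref{thm:sym}.
\end{remark}

\end{document}
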